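\documentclass[notitlepage]{revtex4-1}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[a4paper, left=3cm, right=2cm]{geometry}
\newtheorem{theorem}{\bf Theorem}[section]
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Isolated vortex knots of every type in light beams and in the hydrogen atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every knot and link is the complete nodal set of a laser beam, namely of a finite superposition of Laguerre--Gauss modes with no other zeros anywhere in space. The same holds for polynomial beams, both paraxial and nonparaxial, and for bound eigenstates of the hydrogen atom. The fields are constructed from a braid word, and their order is linear in the crossing number: a knot with $c$ crossings is the whole nodal set of a hydrogen eigenstate in every energy level $n\ge 4c+7$. For the harmonic oscillator, where parity forbids such a statement, we realise every link together with its mirror image.
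\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A basic question about knotted fields is which knots and links can be formed by the zeros of a wave. A complex scalar field in three dimensions typically vanishes along curves, known as nodal lines or vortices. For an unconstrained field these curves can be prescribed at will. The question is harder if the field must satisfy a wave equation, and harder again if the link is to be \emph{isolated}, by which we mean that the field has no other zeros at all.

Berry and Dennis \cite{bd} obtained torus knots in monochromatic waves by unfolding zeros of high order. Berry \cite{berry} did the same for the hydrogen atom, and asked how complicated the zeros of a quantum eigenstate can be. In these examples the knots are threaded by further vortex lines. Dennis, King, Jack, O'Holleran and Padgett \cite{dkjop} removed the threading in several cases, in theory and in experiment. They took a polynomial with a knotted zero set, restricted it to a plane, and propagated the result as a light beam. Bode, Dennis, Foster and King \cite{bdfk} constructed such polynomials for all lemniscate knots, and Bode and Dennis \cite{bode-dennis} for all links. These polynomials on $\R^3$ are not themselves waves. As pointed out in \cite{bdfk}, the survival of the knot under propagation was observed in examples without proof, and the quantum states made from the polynomials mix several energies, so that their knots do not persist. Bode \cite{bode-optical} later found paraxial beams containing each knot of up to eight crossings as a component of the nodal set, by a method conjectured to work in general.

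The general existence theorems come from approximation theory. Enciso and Peralta-Salas \cite{ep} realised arbitrary links in the zero sets of solutions of elliptic equations. With Hartley they answered Berry's question, by showing that every link is a union of components of the nodal set of an eigenfunction of the harmonic oscillator \cite{ehp1} and of hydrogen \cite{ehp2}. This method controls the field in a thin tube around the link. It says nothing about the other components, and provides no explicit bound on the energy. To our knowledge it has remained open, for light beams as well as for hydrogen, whether an arbitrary link can be the entire nodal set.

Here we show that it can. We say that a field \emph{realises} a link $L$ if zero is a regular value of the field and its complete zero set in $\R^3$ is ambient isotopic to $L$. To each link we attach an integer $N_0(L)$, which is at most $4c+6$ for a knot or non-split link with crossing number $c$. Our main results, Theorems \ref{thm:light} and \ref{thm:hydrogen}, say that \emph{for every $N\ge N_0(L)$ the link $L$ is realised by}
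\begin{itemize}[itemsep=0pt]
\item \emph{a polynomial solution of degree $2N$ of the paraxial wave equation;}
\item \emph{a superposition of Laguerre--Gauss modes of order at most $2N$;}
\item \emph{a solution of the Helmholtz equation which is a plane wave times a polynomial;}
\item \emph{an eigenstate of the hydrogen atom with principal quantum number $N+1$.}
\end{itemize}

All four constructions start from one exact solution. We write $w=x+\rmi y$ and scale $z$ so that the paraxial equation reads
\begin{equation}
 \rmi\,\partial_z\psi+\partial_w\partial_{\overline w}\psi=0,\qquad \partial_w\partial_{\overline w}=\tfrac14(\partial_x^2+\partial_y^2).
 \label{eq:paraxial}
\end{equation}
Throughout, $0<\mu_1<\dots<\mu_N$ are the zeros of the Laguerre polynomial $L_N$. We will see that
\begin{equation}
 \prod_{j=1}^N\bigl(x^2+y^2-1+\rmi(2y+\mu_jz)\bigr)
 \label{eq:base}
\end{equation}
solves (\ref{eq:paraxial}). Its zero set consists of $N$ ellipses, which meet only at the two points $(\pm1,0,0)$. Far away it is so large that a small perturbation of lower degree creates no zeros there. Such a perturbation can therefore change the topology only near the two points. We choose it so that a prescribed braid appears at one point and the trivial braid at the other, and the ellipses then close the braid.

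The description of braids by roots of polynomials is the one used in \cite{dkjop,bdfk,bode-dennis}, and the idea of unfolding a degenerate zero is that of \cite{bd,berry}. We also use complex-valued analogues of two techniques for real plane curves, the independent smoothing of nodes due to Brusotti \cite{brusotti} and the gluing of a polynomial into a singular point due to Viro \cite{viro}. The versions we need are proved below.

The paper is organised as follows. Section \ref{sec:braids} describes the braids that can emerge from a point where $N$ lines meet. In Section \ref{sec:maps} we insert them into fields such as (\ref{eq:base}). Light beams are treated in Section \ref{sec:light} and quantum eigenstates in Section \ref{sec:quantum}, and Section \ref{sec:discussion} discusses what remains open. The proofs for Section \ref{sec:braids} are in the Appendix.

\section{Braids and their polynomials}\label{sec:braids}

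Let $\sigma_1,\dots,\sigma_{s-1}$ be the Artin generators of the braid group on $s$ strands. We call a word $\sigma_{i_1}^{\pm1}\cdots\sigma_{i_m}^{\pm1}$ with $i_1>\dots>i_m$ a \emph{run}, and we allow the empty run. For an unoriented link $L$ we define
\[
 N_0(L)=\min\{2s+d-2:\ L\text{ is the closure of a product of $d\ge1$ runs on $s\ge2$ strands}\}.
\]
This number is the same for $L$ and its mirror image. A lemniscate knot with $s$ strands and $d$ repeats is the closure of the $d$th power of a run \cite{bdfk}. For example, $N_0\le5$ for the trefoil and $N_0\le 6$ for the figure-8 knot.

For a general bound, recall that a grid diagram of size $\alpha$ consists of $\alpha$ horizontal and $\alpha$ vertical segments, no two collinear, with the horizontal segment on top at each crossing. Every link has such a diagram, and the least size is the arc index $\alpha(L)$ \cite{cromwell}. Bae and Park \cite{baepark} proved that $\alpha(L)\le c+2$ for a non-split link with crossing number $c$.

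\begin{theorem}\label{thm:grid}
Every link satisfies $N_0(L)\le4\alpha(L)-2$. In particular, $N_0(L)\le 4c+6$ for a knot or non-split link with crossing number $c$.
\end{theorem}

The proof is in the Appendix. We now use coordinates $X=(W,t)\in\C\times\R$, with $t$ the braid height, and consider polynomials with complex coefficients of the form
\begin{equation}
 p(W,t)=q(W,t)+\sum_{k+l<N}c_{kl}W^kt^l,\qquad q(W,t)=\prod_{j=1}^N(W+\mu_jt).
 \label{eq:p}
\end{equation}
We call $p$ a \emph{braid polynomial} if $p(\cdot,t)$ has simple roots for every real $t$. For large $|t|$ the roots are $-\mu_jt+O(1)$ and so have distinct real parts. They therefore trace out a well-defined braid on $N$ strands, which we read from the projection to the $(\re W,t)$-plane.

The homogeneous polynomials $q$ and $\partial_Wq$ have no common zero in $\C\times\R$ except the origin. Hence $p$ is a braid polynomial if and only if, for some $c_0>0$,
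\begin{equation}
 |p(X)|+(1+|X|)\,|\partial_Wp(X)|\ge c_0(1+|X|)^N\qquad\text{for all }X.
 \label{eq:nondeg}
\end{equation}
In particular, a small change of the $c_{kl}$ gives another braid polynomial with the same braid.

In contrast to \cite{bdfk,bode-dennis}, the total degree in (\ref{eq:p}) may not exceed the number of strands, and the leading part is fixed. These restrictions will be imposed by the wave equation. They exclude no links.

\begin{theorem}\label{thm:braid}
\begin{enumerate}[label=(\roman*)]
\item If $\gamma\in\C$ is not real, then $q+\gamma$ is a braid polynomial whose braid is trivial.
\item If $N\ge N_0(L)$, there is a braid polynomial (\ref{eq:p}) whose braid closes to $L$.
\end{enumerate}
\end{theorem}

This is also proved in the Appendix, by perturbing an arrangement of $N$ straight lines.

\section{Complex maps from pencils of circles}\label{sec:maps}

For a polynomial $g(A,B)$ let
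\[
 \widehat g(A,B,\tau)=\exp(\tau\,\partial_A\partial_B)\,g(A,B).
\]
The exponential series terminates, and $\partial_\tau\widehat g=\partial_A\partial_B\widehat g$. We need two instances. The first is $g_0=A^NB^N$, for which
\begin{equation}
 \widehat g_0=\sum_{i=0}^N i!\binom Ni^2\tau^i(AB)^{N-i}=N!\,\tau^NL_N(-AB/\tau)=\prod_{j=1}^N(AB+\mu_j\tau).
 \label{eq:laguerre}
\end{equation}
Setting $(A,B,\tau)=(w-1,\overline w+1,\rmi z)$ gives (\ref{eq:base}). The second is
\begin{equation}
 g_{kl}=\frac{2^k\,k!}{(k+l)!}A^{k+l}(B-2)^l,\qquad
 \widehat g_{kl}=(2A)^k\tau^l+\bigl(\text{terms of degree}>k+l\text{ in }A,\,B-2,\,\tau\bigr).
 \label{eq:jets}
\end{equation}
Indeed, the term containing $\tau^i$, for $0\le i\le l$, has degree $k+2l-i$.

The following hypotheses cover all our applications. Let $\Omega$ be $\R^3$ or $\R^3\setminus\{0\}$, and let $\iota(x,y,z)=(-x,y,z)$. Let $\mathcal P$ be the space of polynomials $g(A,B)$ of degree at most $N$ in each variable. Suppose we have a linear map $g\mapsto F_g$ from $\mathcal P$ to smooth complex functions on $\Omega$, two smooth $\iota$-invariant complex functions $U,S$ on $\Omega$, and a point $P\ne\iota(P)$, with these properties.
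\begin{enumerate}[label=(H\arabic*)]
\item $F_{g_0}=\prod_j(U+\mu_jS)$, and the common zeros of $U$ and $S$ are exactly $P$ and $\iota(P)$. For each $\mu\in[\mu_1,\mu_N]$, zero is a regular value of $U+\mu S$, and its zero set $C_\mu$ is an unknotted circle.
\item Near $P$ and $\iota(P)$ there are smooth functions $A,B,\tau$ and a smooth nowhere zero function $\nu$ such that
\[
 F_g=\nu^N\,\widehat g(A,B,\tau),\quad U=\nu AB,\quad S=\nu\tau,\quad A\circ\iota=-B,\quad \tau\circ\iota=\tau .
\]
At $P$ we have $(A,B,\tau)=(0,2,0)$. For some complex $\kappa\neq0$, the linear forms $W=2\kappa^{-1}\mathrm dA_P$ and $t=\kappa^{-1}\mathrm d\tau_P$ define an isomorphism $\R^3\to\C\times\R$.
\item Some compact subset of $\Omega$ contains all the $C_\mu$ and all zeros of $F_g$ for $g$ close to $g_0$.
\end{enumerate}
Given a braid polynomial (\ref{eq:p}) and $\delta>0$, we put
\begin{equation}
 g_\delta=g_0+\sum_{k+l<N}(\kappa\delta)^{N-k-l}c_{kl}\,g_{kl}.
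 \label{eq:gdelta}
\end{equation}
Note that $g_\delta-g_0$ has degree at most $N-1$ in each variable.

\begin{theorem}\label{thm:glue}
Assume (H1)--(H3) and let $N\ge N_0(L)$. There is a braid polynomial such that $F_{g_\delta}$ realises $L$ for all small enough $\delta>0$.
\end{theorem}

\begin{proof}
Take $p$ from Theorem \ref{thm:braid}(ii), and define $\gamma$ by $g_\delta(-2,0)=\kappa^N\gamma\,\delta+O(\delta^2)$. This is a linear function of the $c_{kl}$ in which $c_{N-1,0}$ has nonzero coefficient. After a small change of $c_{N-1,0}$, which does not affect the braid, $\gamma$ is not real.

\emph{Local forms.} We use $X=(W,t)$ as affine coordinates centred at $P$. By (\ref{eq:laguerre}), (\ref{eq:jets}) and (H2),
\[
 \widehat g_0=\kappa^Nq(X)+O(|X|^{N+1}),\qquad \widehat g_{kl}=\kappa^{k+l}W^kt^l+O(|X|^{k+l+1}),
\]
with smooth remainders. With $\epsilon=\delta$ and $p_\epsilon(X)=\epsilon^Np(X/\epsilon)$ it follows that
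\begin{equation}
 \kappa^{-N}\widehat g_\delta=p_\epsilon+R_\delta,\qquad |R_\delta|\le C(\epsilon+|X|)^{N+1},\qquad |\nabla R_\delta|\le C(\epsilon+|X|)^N,
 \label{eq:local}
\end{equation}
where $C$ does not depend on $\delta$.

Near $\iota(P)$ we use the reflected coordinates, again written $X$. The function $\widehat g_0$ is $\iota$-invariant, and $(A,B,\tau)=(-2,0,0)$ at $\iota(P)$. So here $\kappa^{-N}\widehat g_\delta=q+\gamma\delta+R_\delta$, with $R_\delta=O(|X|^{N+1}+\delta|X|+\delta^2)$ and $\nabla R_\delta=O(|X|^N+\delta)$. This is again of the form (\ref{eq:local}), now with $\epsilon=\delta^{1/N}$ and with $q+\gamma$ in place of $p$. By Theorem \ref{thm:braid}(i), the next step applies at both points.

\emph{The two braids.} Let $Z$ be the cylinder $|t|\le\rho$, $|W|\le2\mu_N\rho$. Rescaling (\ref{eq:nondeg}) gives
\[
 |p_\epsilon|+(\epsilon+|X|)\,|\partial_Wp_\epsilon|\ge c_0(\epsilon+|X|)^N .
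\]
Let $\rho$ be small, $\epsilon\le\rho$ and $\theta\in[0,1]$. At any zero of $p_\epsilon+\theta R_\delta$ in $Z$, the estimates (\ref{eq:local}) then imply
\[
 |\partial_Wp_\epsilon|\ge\tfrac12c_0(\epsilon+|X|)^{N-1}>|\nabla R_\delta|.
\]
As $p_\epsilon$ is holomorphic in $W$, the derivative of $p_\epsilon+\theta R_\delta$ with respect to $(\re W,\im W)$ is invertible there.

As $\delta\to0$, these functions converge in $C^1(Z)$ to $q+\theta R_0$, where $R_0=\kappa^{-N}\widehat g_0-q$. For small $\rho$ the limit has no zeros on the side of $Z$. On the ends $t=\pm\rho$ it has exactly $N$ zeros, all nondegenerate, at $W=\mp\mu_j\rho+O(\rho^2)$. Fix such a $\rho$ and then take $\delta$ small. The zero sets of $p_\epsilon+\theta R_\delta$ for $0\le\theta\le1$ form an isotopy of geometric braids, whose endpoints keep distinct real parts. Thus the zeros of $F_{g_\delta}$ are regular in both cylinders. They form the braid of $p$ in $Z$ and the trivial braid in $\iota(Z)$.

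\emph{The closure.} Away from $P$ and $\iota(P)$ the circles $C_\mu$ are disjoint, so the zeros of $F_{g_0}$ are regular there. By (H3) and the implicit function theorem, the zeros of $F_{g_\delta}$ outside the cylinders are regular, and a small isotopy takes them to the corresponding arcs of $C_{\mu_1},\dots,C_{\mu_N}$. It remains to see that these arcs close the braid without knotting or twisting it.

For $\rho$ chosen small enough, $C_\mu\cap Z$ is a graph $W=-\mu t+O(t^2)$, depending smoothly on $\mu\in[\mu_1,\mu_N]$. Outside the cylinders, the $C_\mu$ are regular level curves of $-U/S$, and they sweep out two disjoint rectangles. These meet each end of $Z$ in an arc on which $\re W$ is monotone. Parametrise the two arcs in the direction of increasing $\re W$ and interpolate linearly between them. This gives a strip in $Z$, whose parallel strands form the trivial braid. In $\iota(Z)$ we take the reflected strip. Each strip reverses the order of the parameter $\mu$, so the strips and rectangles together form an annulus.

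The core of this annulus is isotopic to a circle $C_\mu$, and so is unknotted. The linking number of its boundary curves, oriented in parallel, changes sign under reflection. Since the annulus is $\iota$-invariant, this number is zero. Hence the zero set of $F_{g_\delta}$ is obtained by inserting the braid of $p$ into $N$ parallel circles on an unknotted, untwisted annulus. It is therefore $L$ or its mirror image, according to the handedness of $(\re W,\im W,t)$. In the second case we begin with the mirror image of $L$.
\end{proof}

To verify (H3) we use a simple observation. Give positive weights to the real variables of a complex-valued polynomial, and call it \emph{definite} if its part of highest weighted degree $D$ vanishes only at the origin. That part then dominates outside a large ball. So all nearby polynomials of weighted degree at most $D$ are definite, and their zeros lie in a fixed ball. In particular, if a definite polynomial realises $L$, then so do all these nearby polynomials.

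\section{Isolated vortex knots in light}\label{sec:light}

The Laguerre--Gauss modes of order at most $m$, with waist $b$, span the square-integrable solutions of (\ref{eq:paraxial}) whose value in the waist plane is $\rme^{-|w|^2/b^2}$ times a polynomial in $x,y$ of degree at most $m$. Their superpositions carry finite power, and are the beams used in the experiments of \cite{dkjop}.

\begin{theorem}\label{thm:light}
Let $L$ be any link and $N\ge N_0(L)$. Then $L$ is realised by
\begin{enumerate}[label=(\roman*)]
\item a polynomial solution of (\ref{eq:paraxial}) of degree $2N$;
\item every beam in a non-empty open subset of the span of the Laguerre--Gauss modes of order at most $2N$, for any given waist;
\item a solution of $\nabla^2\psi+k^2\psi=0$ which is $\rme^{\rmi kz}$ times a polynomial of degree $2N$, for any given $k>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a=a_1+\rmi a_2$ be $0$ for part (i) and $\mu_N+\rmi$ for part (ii). Then $1+\rmi az\ne0$ for real $z$, and we put
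\[
 A=\frac{w-1}{1+\rmi az},\qquad B=\frac{\overline w+1}{1+\rmi az},\qquad \tau=\frac{\rmi z}{1+\rmi az},\qquad \nu=(1+\rmi az)^2 .
\]
Direct differentiation, using $\partial_\tau\widehat g=\partial_A\partial_B\widehat g$, shows that
\begin{equation}
 \psi_g=\frac1{1+\rmi az}\exp\left(-\frac{a(w-1)(\overline w+1)}{1+\rmi az}\right)\widehat g(A,B,\tau)
 \label{eq:appell}
\end{equation}
solves (\ref{eq:paraxial}). This is a form of the Appell transformation. The beam $\psi_g$ is a nowhere zero multiple of $F_g=\nu^N\widehat g(A,B,\tau)$. We apply Theorem \ref{thm:glue} with $\Omega=\R^3$, $P=(1,0,0)$, $\kappa=\rmi$ and
\[
 U=x^2+y^2-1+2\rmi y,\qquad S=\rmi z-az^2 .
\]
Hypothesis (H2) is immediate, and the common zeros of $U$ and $S$ are $(\pm1,0,0)$.

The equation $U+\mu S=0$ is equivalent to
\[
 y=-\tfrac12\mu z(1-a_2z),\qquad x^2+\phi(z)=1,\qquad\text{where }\ \phi(z)=\mu z^2\left[\tfrac14\mu(1-a_2z)^2-a_1\right].
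\]
For $a=0$ we have $\phi=\mu^2z^2/4$. For $a=\mu_N+\rmi$, the bracket is a convex quadratic which is negative at $z=0$. In both cases $\phi\le0$ on a closed interval containing $0$, and on either side of it $\phi$ has nonzero derivative and tends to $+\infty$. Hence the zeros are regular and form a single closed curve. This curve lies on a graph over the $(x,z)$-plane, so it is unknotted. Together with (\ref{eq:laguerre}), this proves (H1).

Let $g$ have total degree at most $2N$. If $a=0$, then $F_g$ is a polynomial of weighted degree at most $2N$, where $x,y,z$ have weights $1,1,2$. The leading part of $U+\mu S$ is then $|w|^2+\rmi\mu z$. If $a=\mu_N+\rmi$, then $F_g$ is a polynomial of ordinary degree at most $2N$, and the leading part of $U+\mu S$ is $|w|^2-\mu az^2$, where $a$ is not real. In both cases the $U+\mu S$ and $F_{g_0}$ are definite, which gives (H3). So for $g=g_\delta$ with $\delta$ small, $F_g$ is definite and realises $L$. The same then holds for all nearby $g$ of total degree at most $2N$. For $a=0$ this proves (i).

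For (ii) it remains to align the Gaussian factor in (\ref{eq:appell}) with the axis. For real $y_0$ and $\omega$, the Galilean transformation
\[
 \psi\mapsto\rme^{\rmi(\omega y-\omega^2z/4)}\,\psi(x,\,y+y_0-\omega z/2,\,z)
\]
preserves (\ref{eq:paraxial}) and the link type. With $y_0=a_2/a_1$ and $\omega=2(a_1+a_2y_0)$, it turns the Gaussian factor into a constant multiple of $(1+\rmi az)^{-1}\exp\bigl(-|w|^2/(a^{-1}+\rmi z)\bigr)$. This is a centred Gaussian beam with waist plane $z=-\im a^{-1}$. In that plane the remaining factor runs through all polynomials in $x,y$ of degree at most $2N$ as $g$ does. A translation in $z$ and a scaling $(w,z)\mapsto(\lambda w,\lambda^2z)$ give any desired waist.

For (iii) take $g$ from part (i), and write $\mathcal D=\partial_w\partial_{\overline w}$. Let $\mathcal E=\mathcal D-\eta\mathcal D^2+\cdots$ be the power series in $\mathcal D$ with $\mathcal E+\eta\mathcal E^2=\mathcal D$. As for the polynomial beams of \cite{dgkma}, the series
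\[
 F^\eta=\exp(\rmi z\mathcal E)\,g(w-1,\overline w+1)
\]
terminates, and $(\eta\,\partial_z^2+\rmi\,\partial_z+\mathcal D)F^\eta=0$. Each factor $z$ comes with at least one factor $\mathcal D$, so $F^\eta$ has weighted degree at most $2N$. It tends to the definite polynomial $F_g$ as $\eta\to0$, and so realises $L$ for small $\eta$. For large $b$ and $\eta=(kb)^{-2}$, the required solution is
\[
 \psi=\rme^{\rmi kz}\,F^\eta\!\left(\frac xb,\frac yb,\frac{2z}{kb^2}\right).\qedhere
\]
\end{proof}

\section{Knotted stationary states in quantum mechanics}\label{sec:quantum}

The hydrogen Hamiltonian $-\frac12\nabla^2-1/r$, with $r=|(x,y,z)|$, has eigenvalues $-1/(2n^2)$ of multiplicity $n^2$. We take $n=N+1$ and measure lengths in units of $n$ Bohr radii. As in \cite{ks}, we identify $\R^3$ with the quotient of $\C^2$ by $(u,v)\sim(\rme^{\rmi\vartheta}u,\rme^{\rmi\vartheta}v)$, through
\[
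 x+\rmi y=u\overline v,\qquad r+z=|u|^2,\qquad r-z=|v|^2 .
\]
A polynomial in $u,\overline u,v,\overline v$ which is invariant under this action is a polynomial in $x,y,z,r$, and so is smooth on $\R^3\setminus\{0\}$.

Let $H_{jk}(u)=\exp(-\partial_u\partial_{\overline u})\,u^j\overline u^k$. For $j\ge k$ this equals $(-1)^kk!\,u^{j-k}L_k^{j-k}(|u|^2)$, with $L_k^{j-k}$ an associated Laguerre polynomial, and $H_{kj}=\overline{H_{jk}}$. The standard eigenfunctions of level $n$ in parabolic coordinates \cite[\S37]{ll} are therefore, up to constants,
\begin{equation}
 \rme^{-r}H_{jk}(u)\,H_{N-j,N-k}(v),\qquad 0\le j,k\le N .
 \label{eq:parabolic}
\end{equation}

\begin{theorem}\label{thm:hydrogen}
Let $L$ be any link and $n\ge N_0(L)+1$. Then $L$ is realised by every state in a non-empty open subset of the hydrogen eigenspace with principal quantum number $n$.
\end{theorem}

\begin{proof}
We first realise $L$ by a model function, and then approximate it by rescaled eigenfunctions. Let $T=2/\mu_1$ and
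\[
 A=\frac uv-1,\qquad B=\frac{\overline u}{\overline v}+1,\qquad\tau=T-\frac1{|v|^2},\qquad\nu=|v|^2 .
\]
For $g\in\mathcal P$ define numbers $f_{jk}$ by $\widehat g(\xi-1,\xi'+1,T)=\sum_{j,k=0}^Nf_{jk}\,\xi^j\xi'^k$. Applying $\exp(-|v|^{-2}\partial_\xi\partial_{\xi'})$ to this identity and setting $\xi=u/v$, $\xi'=\overline u/\overline v$ gives
\begin{equation}
 F_g:=\nu^N\widehat g(A,B,\tau)=\sum_{j,k=0}^Nf_{jk}\,H_{jk}(u)\,v^{N-j}\,\overline v^{N-k}.
 \label{eq:model}
\end{equation}
The right-hand side is an invariant polynomial of degree at most $2N$, and it defines $F_g$ also where $v=0$.

We apply Theorem \ref{thm:glue} with $\Omega=\R^3\setminus\{0\}$, $P=(1/T,0,0)$, $\kappa=1$ and
\[
 U=\nu AB=2z+2\rmi y,\qquad S=\nu\tau=T(r-z)-1 .
\]
The common zeros of $U$ and $S$ are $(\pm1/T,0,0)$. The set $C_\mu$ is given by
\[
 y=0,\qquad r-\Bigl(1-\frac2{\mu T}\Bigr)z=\frac1T .
\]
Since $\mu T\ge2$, it is an ellipse with a focus at the origin, and it is cut out regularly. This gives (H1). At $P$ we have $(A,B,\tau)=(0,2,0)$, $\mathrm dA=T(\mathrm dz+\rmi\,\mathrm dy)$ and $\mathrm d\tau=T^2(\mathrm dx-\mathrm dz)$. Also $A\circ\iota=-B$, because $u/v=(x+\rmi y)/(r-z)$. This gives (H2). As a polynomial on $\C^2=\R^4$,
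\begin{equation}
 U+\mu S=|u|^2+(\mu T-1)|v|^2+2\rmi\im(u\overline v)-\mu
 \label{eq:factor}
\end{equation}
is definite and nonzero at the origin, which gives (H3).

So for $g=g_\delta$ with $\delta$ small, $F_g$ realises $L$, is definite, and is nonzero at the origin. All nearby invariant polynomials of degree at most $2N$ then realise $L$ as well. By (\ref{eq:parabolic}), for each $\eta>0$ the function $\rme^{-r}\Psi_\eta$ is an eigenstate of level $n$, where
\begin{equation}
 \Psi_\eta(u,v)=\sum_{j,k=0}^Nf_{jk}\,\eta^{2N-j-k}H_{jk}(u)\,H_{N-j,N-k}(v).
 \label{eq:state}
\end{equation}
Now $\eta^{2N-j-k}H_{N-j,N-k}(v/\eta)$ differs from $v^{N-j}\overline v^{N-k}$ by terms of lower degree with coefficients $O(\eta^2)$. Hence $\Psi_\eta(u,v/\eta)$ tends to $F_g$ as $\eta\to0$, and realises $L$ for small $\eta$. The map $(u,v)\mapsto(u,v/\eta)$ induces a homeomorphism of $\R^3$ which is isotopic to the identity and is a diffeomorphism away from the origin. Thus $\rme^{-r}\Psi_\eta$ realises $L$. With $\eta$ fixed, the same argument applies to all nearby eigenstates.
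\end{proof}

As these states are stationary, their knots persist for all time. A state chosen uniformly from the unit sphere of the eigenspace has nodal set of type $L$ with positive probability. For the trefoil this holds for all $n\ge6$, and for the figure-8 knot for all $n\ge7$.

Theorem \ref{thm:hydrogen} fails for the isotropic harmonic oscillator. Its eigenfunctions are even or odd, so their nodal sets are invariant under $(x,y,z)\mapsto(-x,-y,-z)$, which rules out every chiral knot. However, a mirror image is all that has to be added.

\begin{theorem}\label{thm:oscillator}
Let $L$ be any link and $N\ge N_0(L)$. The split union of $L$ and its mirror image is realised by an eigenfunction of $-\nabla^2+r^2$ with eigenvalue $4N+3$.
\end{theorem}

\begin{proof}
Take $F_g$ from the previous proof, regarded as a polynomial in $(u,v)$, and set $(u,v)=(w,z)$. This gives an even, definite polynomial on $\R^3$,
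\[
 G(w,z)=\sum_{j,k}f_{jk}\,H_{jk}(w)\,z^{2N-j-k}.
\]
The substitution maps the half-space $z>0$ diffeomorphically onto the complement of the half-axis $v=0$. So the zeros of $G$ with $z>0$ are regular and form a copy of $L$ with its points on that half-axis removed. The zeros with $z<0$ are their image under $(w,z)\mapsto(-w,-z)$.

Since $g-g_0$ has degree at most $N-1$ in each variable, (\ref{eq:model}) shows that $|v|^2$ divides $F_g-F_{g_0}$. By (\ref{eq:factor}), the zeros of $G$ in the plane $z=0$ are the $N$ circles $|w|^2=\mu_j$. Near the $j$th circle, dividing $G$ by the other $N-1$ factors (\ref{eq:factor}) leaves
\[
 |w|^2-\mu_j+2\rmi zy+z^2h(w,z),
\]
with $h$ smooth. The real part vanishes on an annulus. On this annulus the imaginary part is $z(2y+O(z))$, whose zeros are regular except for two nondegenerate saddles at $y=z=0$. At each saddle, one arc from above and one from below meet the circle.

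Now consider $G+\rmi\epsilon w^{2N}$ for small $\epsilon>0$. At the saddles both $w^{2N}$ and the factor divided out are real and nonzero. So the critical values become nonzero, each saddle is resolved, and all zeros are regular. Suppose that at one saddle the upper arc is joined to the half-circle $\Gamma$ and the lower arc to $-\Gamma$. The perturbed function is even, so the same holds at the other saddle. Push the half-circles joined to upper arcs slightly upwards, and the others downwards. The plane $z=0$ now splits the zero set into two links which are mirror images. The upper one corresponds to $L$ with small detours around the half-axis. The zero set is therefore the split union of $L$ and its mirror image.

Finally, let $H_m(z)=\exp(-\frac14\partial_z^2)z^m$ be the monic Hermite polynomial. The function
\[
 \rme^{-r^2/2}\Bigl(\rmi\epsilon w^{2N}+\sum_{j,k}f_{jk}\,\eta^{2N-j-k}H_{jk}(w)\,H_{2N-j-k}(z)\Bigr)
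\]
is a sum of oscillator states with $2N$ quanta, so it has eigenvalue $4N+3$. After replacing $z$ by $z/\eta$, the bracket is a polynomial of degree at most $2N$ which tends to the definite polynomial $G+\rmi\epsilon w^{2N}$ as $\eta\to0$. Hence it realises the same link for small $\eta$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the paraxial equation, the Helmholtz equation and the Coulomb eigenvalue problem place no restriction on the link formed by the complete nodal set. In each case the procedure is the same. A braid word determines a perturbed line arrangement (\ref{eq:lines}), whose coefficients are inserted into (\ref{eq:gdelta}), and the result is propagated by (\ref{eq:appell}) or expanded as in (\ref{eq:state}). The factorisation (\ref{eq:laguerre}) locates every zero before the perturbation is made, which is why no unwanted vortex lines appear.

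Our beams are different from those obtained by propagating the polynomials of \cite{dkjop,bdfk}, and we do not decide whether that particular procedure always succeeds. Several of our parameters must be small, so the knots lie in regions of very low intensity, and we make no claim that the coefficients are suitable for experiments as they stand. They do lie in an open set of beams with the correct topology, within which the contrast could be optimised numerically, as in \cite{dkjop}.

Two questions remain. The solutions in Theorem \ref{thm:light}(iii) grow polynomially, and we do not know whether every link is realised by a bounded solution of the Helmholtz equation. We also do not know the optimal growth of the order with the crossing number $c$. Our general bound is linear, but for the $(s,s+1)$ torus knots, where $c=s^2-1$, the construction needs only $N=O(\sqrt c)$.

\appendix
\section{Appendix}

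\subsection{Proof of Theorem \ref{thm:grid}}
\begin{proof}
We adapt the usual way of turning a grid diagram into a braid \cite{cromwell}. Let $\alpha=\alpha(L)$, and consider $2\alpha$ strands in the order $V_1,\dots,V_\alpha,E_1,\dots,E_\alpha$. First let $E_1,\dots,E_\alpha$ in turn move to the left over all the $V_j$. Then let $V_1,\dots,V_\alpha$ in turn move to the left under all the $E_i$. This is a pure braid, and a product of $2\alpha$ runs. In its closure we may place the circles $E_i$ disjointly in one plane, and the circles $V_j$ disjointly in a parallel plane beneath it. The $E_i$ then bound disjoint discs above their plane, and the $V_j$ bound disjoint discs below theirs.

The crossings in the first half of the braid form an $\alpha\times\alpha$ grid. Draw a grid diagram of $L$ on it, with one segment on each circle and short arcs between the planes at the corners, and orient $L$. Replace every segment that runs against the direction of the braid by the complementary arc of its circle. This is an isotopy, across the disc bounded by that circle.

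The link now follows the direction of the braid everywhere, and its number $s$ of strands is the number of replaced segments. Each component has a replaced segment on some $E_i$ and on some $V_j$, so $s\ge2$. Reversing the orientation of $L$ changes $s$ to $2\alpha-s$, so we may assume $s\le\alpha$.

The resulting diagram arises from the closed pure braid by smoothing the crossings at the corners and deleting the unused components. Smoothing removes letters, and so takes runs to runs. Deleting a strand removes the letters involving it, and lowers by one the index of each crossing to its right. If successive letters $\sigma_i^{\pm1}\sigma_{i-1}^{\pm1}$ both survive, the deleted strand lies on the same side of both, so indices remain strictly decreasing. Thus $L$ is the closure of a product of $2\alpha$ runs on $s$ strands, and $N_0(L)\le2s+2\alpha-2\le4\alpha-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:braid}}
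\begin{proof}
(i) A monic polynomial with only real roots has real critical points and real critical values. Hence $\prod_j(W-\xi_j)+\theta\gamma$ has simple roots for every point of the convex set
\[
 \{(\xi_1,\dots,\xi_N,\theta)\in\R^{N+1}:\ \xi_1\le\dots\le\xi_N,\ \theta\ge0,\ \text{and either $\theta>0$ or the $\xi_j$ are distinct}\}.
\]
In particular $q+\gamma$ is a braid polynomial. Its braid comes from a path in this set with $\theta=1$ and $|t|\le t_1$, for large $t_1$. At both ends we can lower $\theta$ to $0$ while the real parts of the roots stay distinct. By convexity, the extended path is homotopic with fixed ends to a path with $\theta=0$. Along that path the roots are real and distinct, so the braid is trivial.

(ii) Let $L$ be the closure of a product $w_1\cdots w_d$ of runs on $s\geq 2$ strands, with $N\ge2s+d-2$.

\emph{The lines.} Let $\ell_j(t)=b_j-\mu_jt$. Choose the real numbers $b_j$ one after another, so large that the line $W=\ell_j(t)$ meets the lines $1,\dots,j-1$ only after all of these have met each other. For $i<j$ we call the intersection of lines $i$ and $j$ the node $(i,j)$, and write $t_{ij}$ for its height. These heights are distinct. Line $j$ crosses the lines $1,\dots,j-1$ in this order, moving to the left, and the node $(i,j)$ is in the position of the generator $\sigma_{j-i}$. So the nodes follow the pattern
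\[
 (\sigma_1)(\sigma_2\sigma_1)\cdots(\sigma_{N-1}\cdots\sigma_1),
\]
where block $j$, for $2\le j\le N$, consists of the nodes $(i,j)$ with $i<j$.

For $s\le j\le s+d-1$ we mark the nodes of block $j$ that correspond to the letters of $w_{j-s+1}$. For every $j>s$ we also mark the node $(1,j)$. We will turn each marked node into a crossing of prescribed sign and smooth all other nodes. This yields the braid
\[
 w_1\,\sigma_s\,w_2\,\sigma_{s+1}\cdots w_d\,\sigma_{s+d-1}\,\sigma_{s+d}\cdots\sigma_{N-1}.
\]
Each of $\sigma_s,\dots,\sigma_{N-1}$ occurs exactly once, so its closure is $L$ by Markov moves.

\emph{The perturbation.} With $\Lambda_j=W-\ell_j(t)$, we take
\begin{equation}
 p=\Lambda_1\cdots\Lambda_N\left(1+\epsilon\sum_j\frac{\beta_j}{\Lambda_j}+\epsilon\sum_{i<j}\frac{\gamma_{ij}}{\Lambda_i\Lambda_j}\right),
 \label{eq:lines}
\end{equation}
where $\gamma_{ij}=\gamma_{ji}$ is zero at marked nodes. This polynomial has the form (\ref{eq:p}). Put
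\[
 \varphi_j(t)=\beta_j+\sum_{k\ne j}\frac{\gamma_{jk}}{\ell_j(t)-\ell_k(t)}.
\]
For a marked node $(i,j)$ define a quadratic polynomial in a complex variable $D$ by
\begin{equation}
 Q_{ij}(D)=(D+\varphi_i+\varphi_j)^2-4\varphi_iD,\qquad\text{with $\varphi_i,\varphi_j$ evaluated at $t_{ij}$}.
 \label{eq:Q}
\end{equation}
We claim that the constants can be chosen so that $\gamma_{ij}$ is not real at each unmarked node, while at each marked node both zeros of $Q_{ij}$ lie in a prescribed one of the half-planes $\pm\im D>0$.

For $j=1,\dots,N$ in turn we choose $\beta_j$ and the $\gamma_{jk}$ with $k>j$. At step $j$ the functions $\varphi_i$ with $i<j$ are already fixed. We can give $\varphi_j$ arbitrary values at the marked nodes of block $j$, as follows. If $j<s$ there are no such nodes. If $j\ge s+d$ there is one, and we use $\beta_j$. Otherwise there are at most $s$, and we use $\beta_j$ together with $s-1$ of the $\gamma_{jk}$ with $s+d\le k\le N$. There are enough of these because $N\ge2s+d-2$, and their nodes are unmarked because $j\ne1$. A nontrivial combination of a constant and $s-1$ simple fractions with distinct poles has at most $s-1$ zeros, so the interpolation problem is solvable.

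We choose the values $\varphi_j(t_{ij})=\pm\rmi M$ with $M$ large. Both zeros of (\ref{eq:Q}) are then $\mp\rmi M+O(\sqrt M)$, in whichever half-plane we wish. These conditions are open, so a final small change makes $\gamma_{ij}$ non-real at all unmarked nodes. This proves the claim.

\emph{The braid.} Fix small disjoint intervals around the heights $t_{ij}$, and let $\epsilon\to0^+$. Outside these intervals the lines are a fixed distance apart. By Rouch\'e's theorem, the roots of (\ref{eq:lines}) are simple there and uniformly close to the $\ell_j(t)$, so no crossings occur.

Near $t_{ij}$ the same holds for all roots but two. The square $\Delta(t)$ of the difference of these two roots is holomorphic in a complex neighbourhood of $t_{ij}$, and tends to $(\mu_j-\mu_i)^2(t-t_{ij})^2$. Hence $\Delta(t)$ is $(t-t')(t-t'')$ times a function close to a positive constant, with $t',t''\to t_{ij}$. Suppose that $t'$ and $t''$ are not real. Then the two roots stay distinct as $t$ runs through the real interval, and the argument of each linear factor changes by nearly $\pm\pi$, according to the half-plane containing its zero. If $t',t''$ lie in opposite half-planes, the difference of the roots makes no net turn and the node is smoothed. If they lie in the same half-plane, it makes a half turn, giving one crossing whose sign is determined by that half-plane.

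To locate $t'$ and $t''$, divide (\ref{eq:lines}) by $\prod_{k\ne i,j}\Lambda_k$ and rescale $W$ and $t$ about the node. In the rescaled variables write $D=\Lambda_j-\Lambda_i$, which is a positive multiple of $t-t_{ij}$. At an unmarked node we rescale by $\sqrt\epsilon$ and divide by $\epsilon$. The limit is $\Lambda_i\Lambda_j+\gamma_{ij}$, with discriminant $D^2-4\gamma_{ij}$ in $W$. Its zeros lie in opposite half-planes, since $\gamma_{ij}$ is not real. At a marked node we rescale by $\epsilon$ and divide by $\epsilon^2$. The limit is
\[
 \Lambda_i\Lambda_j+\varphi_i(t_{ij})\Lambda_j+\varphi_j(t_{ij})\Lambda_i,
\]
with discriminant $Q_{ij}(D)$. In both cases the rescaled $\Delta$ converges locally uniformly to this discriminant. By Hurwitz's theorem, $t'$ and $t''$ lie in the same half-planes as its zeros. For small $\epsilon$, therefore, (\ref{eq:lines}) is a braid polynomial with the required braid.
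\end{proof}

\begin{thebibliography}{99}
\bibitem{bd} M.~V.~Berry and M.~R.~Dennis, Knotted and linked phase singularities in monochromatic waves, Proc.~R.~Soc.~A \textbf{457}, 2251--2263 (2001).
\bibitem{berry} M.~V.~Berry, Knotted zeros in the quantum states of hydrogen, Found.~Phys.~\textbf{31}, 659--667 (2001).
\bibitem{dkjop} M.~R.~Dennis, R.~P.~King, B.~Jack, K.~O'Holleran and M.~J.~Padgett, Isolated optical vortex knots, Nature Phys.~\textbf{6}, 118--121 (2010).
\bibitem{bdfk} B.~Bode, M.~R.~Dennis, D.~Foster and R.~P.~King, Knotted fields and explicit fibrations for lemniscate knots, Proc.~R.~Soc.~A \textbf{473}, 20160829 (2017); arXiv:1611.02563.
\bibitem{bode-dennis} B.~Bode and M.~R.~Dennis, Constructing a polynomial whose nodal set is any prescribed knot or link, J.~Knot Theory Ramifications \textbf{28}, 1850082 (2019); arXiv:1612.06328.
\bibitem{bode-optical} B.~Bode, Complex optical vortex knots, preprint.
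\bibitem{ep} A.~Enciso and D.~Peralta-Salas, Submanifolds that are level sets of solutions to a second-order elliptic PDE, Adv.~Math.~\textbf{249}, 204--249 (2013).
\bibitem{ehp1} A.~Enciso, D.~Hartley and D.~Peralta-Salas, A problem of Berry and knotted zeros in the eigenfunctions of the harmonic oscillator, J.~Eur.~Math.~Soc.~\textbf{20}, 301--314 (2018).
\bibitem{ehp2} A.~Enciso, D.~Hartley and D.~Peralta-Salas, Dislocations of arbitrary topology in Coulomb eigenfunctions, Rev.~Mat.~Iberoam.~\textbf{34}, 1361--1371 (2018).
\bibitem{brusotti} L.~Brusotti, Sulla ``piccola variazione'' di una curva piana algebrica reale, Rend.~Accad.~Lincei (5) \textbf{30}, 375--379 (1921).
\bibitem{viro} O.~Ya.~Viro, Real algebraic plane curves: constructions with controlled topology, Leningrad Math.~J.~\textbf{1}, 1059--1134 (1990).
\bibitem{cromwell} P.~R.~Cromwell, Embedding knots and links in an open book I: basic properties, Topology Appl.~\textbf{64}, 37--58 (1995).
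\bibitem{baepark} Y.~Bae and C.-Y.~Park, An upper bound of arc index of links, Math.~Proc.~Cambridge Philos.~Soc.~\textbf{129}, 491--500 (2000).
\bibitem{dgkma} M.~R.~Dennis, J.~B.~G\"otte, R.~P.~King, M.~A.~Morgan and M.~A.~Alonso, Paraxial and nonparaxial polynomial beams and the analytic approach to propagation, Opt.~Lett.~\textbf{36}, 4452--4454 (2011).
\bibitem{ks} P.~Kustaanheimo and E.~Stiefel, Perturbation theory of Kepler motion based on spinor regularization, J.~Reine Angew.~Math.~\textbf{218}, 204--219 (1965).
\bibitem{ll} L.~D.~Landau and E.~M.~Lifshitz, \emph{Quantum Mechanics: Non-relativistic Theory}, 3rd edn (Pergamon, 1977).
\end{thebibliography}

\end{document}
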